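\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
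\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\title{Haiman's Positivity Conjecture for $1234$-Avoiding Permutations and in Low Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schur positivity of dual canonical bases on Jacobi--Trudi matrices goes back to a paper of Haiman, in which he conjectured that the monomial characters of the Hecke algebra are nonnegative on all Kazhdan--Lusztig basis elements. We prove this positivity for every shape when the permutation avoids $1234$. For an arbitrary permutation, we prove it in a range of low degrees that grows with the shape, and in all degrees when the shape is close to the Robinson--Schensted shape. For this we push compactified Deligne--Lusztig varieties forward to projective space with integral coefficients, and apply the Brauer construction to the resulting lattices. The general conjecture remains open.
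\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In type $A$, dual canonical basis elements are Kazhdan--Lusztig immanants, and they take Schur positive values on Jacobi--Trudi matrices \cite{Hai,RS}. For Temperley--Lieb immanants, Nguyen and Pylyavskyy \cite{NP} explained this by a crystal and obtained a Littlewood--Richardson rule. The positivity itself was found by Haiman while working on the immanant conjectures of Stembridge \cite{Ste}. He showed that the irreducible characters $\chi^\lambda_q$ of the Hecke algebra are nonnegative on the Kazhdan--Lusztig basis $K_w=q^{\ell(w)/2}C'_w$, which implies that character immanants are Schur positive. He then proposed that the same holds for the \emph{monomial characters} $\phi^\lambda_q$, defined by
\[ \sum_\lambda \chi^\lambda_q\, s_\lambda=\sum_\lambda \phi^\lambda_q\, h_\lambda . \]

\begin{conj}[{\cite[Conjecture 2.1]{Hai}}]\label{conj:haiman}
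For all $w\in S_n$ and $\lambda\vdash n$, the coefficients of $\phi^\lambda_q(K_w)$ are nonnegative and unimodal.
\end{conj}

At $q=1$ this says that monomial immanants are nonnegative combinations of Kazhdan--Lusztig immanants. It implies Stembridge's conjectures on monomial immanants, and it contains the Stanley--Stembridge and Shareshian--Wachs conjectures.

When the Schubert variety of $w$ is smooth, $\phi^\lambda_q(K_w)$ is a coefficient of the chromatic quasisymmetric function of a unit interval graph \cite{CHSS}. Its positivity was proved by Hikita \cite{Hik} at $q=1$, and in \cite{OAI} for all coefficients. For singular $w$ much less is known. McNulty verified the conjecture for $n\le 10$ \cite{McN10} and proved it for hook shapes \cite{McN}. At $q=1$ it also holds for two-column shapes, see \cite{McN1}. Ganesh and Nguyen \cite{GN} proved the weaker conjecture of Stembridge for two-row shapes.

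In this paper we prove results in which the shape is unrestricted and the permutation may be singular. Let $\mu(w)$ be the conjugate of the Robinson--Schensted shape of $w$, let $c(w)$ be the number of blocks of $w$, and let $\lambda_{\min}$ be the smallest part of $\lambda$.

\begin{thm}\label{thm:main}
Let $w\in S_n$ and $\lambda\vdash n$.
\begin{enumerate}[(a)]
\item If $w$ avoids $1234$, then $\phi^\lambda_q(K_w)\in\NN[q]$.
\item The coefficient of $q^i$ in $\phi^\lambda_q(K_w)$ is nonnegative if $i\le 2$, and also if
\[ i\le \ell(\lambda)-c(w)+\lambda_{\min}-2 . \]
\item Put $k_i=\lambda_i-\lambda_{i+1}$ and $d_j=\sum_{r\le j}(\lambda_r-\mu(w)_r)$. Suppose that whenever $i<i'$ and $k_i,k_{i'}>0$, there is $j$ with $i\le j\le i'$ and $d_j<\min(k_i,k_{i'})$. Then $\phi^\lambda_q(K_w)\in\NN[q]$.
\end{enumerate}
\end{thm}

The permutations in (a) have exponential growth rate $9$, and almost all of them are singular. Part (b) shows that in any fixed degree $i$, positivity holds for all $w$ as soon as all parts of $\lambda$ are at least $i+2$. Part (c) applies, for instance, if $d_j=0$ for every second $j$, or if each $d_j$ is smaller than all nonzero gaps $k_i$.

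These results fall short of Conjecture \ref{conj:haiman}. We prove nothing about unimodality, and our proof of (a) does not extend to $12345$-avoiding permutations. Remark \ref{rem:limit} explains the obstacle.

Our main tool is a splitting
\[ \sum_\lambda\chi^\lambda_q(K_w)s_\lambda=\sum_{a=1}^n[a]\,h_a\,g_a(K_w). \]
Abreu and Nigro \cite{AN1,AN2} obtained such splittings from the decomposition theorem for Lusztig and Hessenberg varieties, and McNulty \cite{McN} used them for hooks. We construct the splitting on Deligne--Lusztig varieties instead, where it exists over $\Zp$. The coefficients of $g_a(K_w)$ then come from direct summands of permutation modules of a finite general linear group, and modular representation theory forces inequalities stronger than Schur positivity. The link between these varieties and Hecke characters is due to Lusztig \cite{Lus}. The moves by which we simplify them go back to Deligne--Lusztig \cite{DL}, and were used systematically for $\GL_n$ by Orlik \cite{Orl}.

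Section \ref{sec:def} contains definitions and the results that we quote. In Section \ref{sec:words} we reduce words in the generators to a normal form, and in Section \ref{sec:DL} we lift this reduction to Deligne--Lusztig varieties. Section \ref{sec:partial} develops the properties of the maps $g_a$, and Section \ref{sec:brauer} derives the modular inequalities. Theorem \ref{thm:main} is proved in Section \ref{sec:pos}.

\section{Definitions}\label{sec:def}

\subsection{Symmetric functions}\label{subsec:sym}

We follow \cite{Mac}. Let $\Lambda^n$ be the group of symmetric functions of degree $n$, with the Hall inner product, so that $\langle m_\lambda,h_\mu\rangle=\delta_{\lambda\mu}$. Write $f^{(e)}=f(x_1^e,x_2^e,\ldots)$. If $a$ is a part of $\lambda$, then $\lambda\setminus a$ denotes $\lambda$ with one such part removed. We have $\langle m_\lambda,h_ag\rangle=\langle m_{\lambda\setminus a},g\rangle$ if $a$ is a part of $\lambda$, and $\langle m_\lambda,h_ag\rangle=0$ for all other $a\ge1$.

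Let $\Lambda_{\le r}$ be the span of the $s_\lambda$ with at most $r$ parts, with $\Lambda_{\le r}=0$ for $r<0$. It is also the span of the $h_\lambda$ with at most $r$ parts, so $\Lambda_{\le r}\Lambda_{\le r'}\subseteq\Lambda_{\le r+r'}$. We use three simple facts.
\begin{enumerate}[(S1)]
\item If $g\in\Lambda_{\le r}$, then $\langle f,g\rangle$ depends only on $f(x_1,\ldots,x_r)$.
\item If a sum of Schur positive functions lies in $\Lambda_{\le r}$, then so does each summand.
\item If $g$ is Schur positive, $a\ge 1$ and $h_ag\in\Lambda_{\le r}$, then $g\in\Lambda_{\le r-1}$.
\end{enumerate}
The last one holds because $s_{\nu\cup(a)}$ occurs in $h_as_\nu$.

Put $[a]=1+q+\cdots+q^{a-1}$ and $[a]!=[1]\cdots[a]$. For a composition $\alpha$ put $[\alpha]!=\prod_i[\alpha_i]!$.

\subsection{Hecke algebra}\label{subsec:hecke}

The Hecke algebra $H_n$ over $\QQ(q)$ has the standard basis $T_w$, with $T_{s}^2=(q-1)T_{s}+q$, and the Kazhdan--Lusztig basis $K_w=\sum_{v\le w}P_{v,w}(q)T_v$. It is presented by the generators $K_i=1+T_{s_i}$ and the relations
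\begin{equation}\label{eq:relations}
\begin{aligned}
K_i^2&=(1+q)K_i,\\
K_iK_j&=K_jK_i &&\text{if } |i-j|>1,\\
K_iK_jK_i+qK_j&=K_jK_iK_j+qK_i &&\text{if } |i-j|=1.
\end{aligned}
\end{equation}
For a word $\bw=(i_1,\ldots,i_m)$ put $K_\bw=K_{i_1}\cdots K_{i_m}$. For each $w$ fix a reduced word $\bw$. Then
\begin{equation}\label{eq:BS}
K_\bw=K_w+\sum_{v<w}m_{v,w}(q)K_v,\qquad m_{v,w}\in\NN[q].
\end{equation}
The bar involution sends $q$ to $q^{-1}$ and $K_w$ to $q^{-\ell(w)}K_w$.

Let $c(\bw)$ be $n$ minus the number of distinct letters of $\bw$, and let $c(w)=c(\bw)$ for a reduced word. Thus $w$ is a direct sum of $c(w)$ permutations, its \emph{blocks}, each with $c=1$. Let $w_\alpha$ be the longest element of the Young subgroup $S_\alpha$.

For $h\in H_n$ put
\[ \ch(h)=\sum_\lambda\chi^\lambda_q(h)s_\lambda,\qquad\text{so that}\qquad \phi^\lambda_q(h)=\langle m_\lambda,\ch(h)\rangle . \]
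We write $\ch^i(h)$ for the coefficient of $q^i$. The following facts are in \cite{Hai}, see in particular Proposition 4.1 there.
\begin{enumerate}[(H1)]
\item $\ch(K_{w_\alpha})=[\alpha]!\,h_\alpha$, and $\ch(h'\otimes h'')=\ch(h')\ch(h'')$ on $H_a\otimes H_{n-a}\subseteq H_n$.
\item $\ch(K_w)$ is unchanged by substituting $q^{-1}$ for $q$ and multiplying by $q^{\ell(w)}$.
\item $\chi^\lambda_q(K_w)=0$, and hence $\phi^\lambda_q(K_w)=0$, unless $\lambda$ dominates $\mu(w)$.
\end{enumerate}
The number of parts of $\mu(w)$ is the length of a longest increasing subsequence of $w$.

Let $D$ be the set of minimal representatives of the cosets $d(S_a\times S_{n-a})$. For $h\in H_n$, define $h_{d'd}\in H_a\otimes H_{n-a}$ by $hT_d=\sum_{d'\in D}T_{d'}h_{d'd}$. The next result is due to Grojnowski and Haiman \cite[Corollary 3.9]{GH}. See also \cite[Theorem 3.2 and Corollary 3.3]{McN}.

\begin{thm}\label{thm:GH}
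Each $(K_w)_{d'd}$ is an $\NN[q]$-linear combination of the elements $K_u\otimes K_v$. Consequently, the set of homogeneous $f$ such that $\langle f,\ch(K_w)\rangle\in\NN[q]$ for all $w$ is closed under multiplication.
\end{thm}

\subsection{Young lattices}\label{subsec:young}

Let $Q$ be a power of $2$, let $p$ be an odd prime, and put $G_n=\GL_n(\FF_Q)$. For a composition $\alpha$ of $n$, let $M^\alpha$ be the permutation $\Zp G_n$-module on the flags of type $\alpha$ in $\FF_Q^n$. There is a linear map $f\mapsto\chi_f$ from $\Lambda^n$ to class functions on $G_n$ such that $\chi_{h_\alpha}$ is the character of $M^\alpha$ and the $\chi_{s_\lambda}$ are distinct irreducible characters. The $\chi_{s_\lambda}$ remain linearly independent on the unipotent elements, where their values form a triangular matrix of modified Kostka--Foulkes polynomials \cite[Chapter IV]{Mac}.

\begin{definition}
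A \emph{Young lattice} is a direct summand of a finite direct sum of modules $M^\alpha$. Its \emph{characteristic} $\ch Y$ is the symmetric function $f$ for which $\chi_f$ is the character of $Y$.
\end{definition}

The characteristic of a Young lattice is Schur positive. These lattices correspond to the projective modules of the $q$-Schur algebra of Dipper and James \cite{DJ}.

\section{Reduction of words}\label{sec:words}

Let $\bc_a=(1,2,\ldots,a-1)$. A word is \emph{terminal} if it has the form $\bc_a\bu$, where $1\le a\le n$ and all letters of $\bu$ are at least $a+1$.

\begin{definition}
A set $\cW$ of words is \emph{closed} if the following hold for all words $\bx,\by$.
\begin{enumerate}[(C1)]
\item If $\bx\, i\,\by\in\cW$, then $\bx\, ii\,\by\in\cW$.
\item If $|i-j|>1$ and $\bx\, ij\,\by\in\cW$, then $\bx\, ji\,\by\in\cW$.
\item If $|i-j|=1$ and $\bx\, i\,\by$, $\bx\, j\,\by$, $\bx\, iji\,\by$ are in $\cW$, then $\bx\, jij\,\by\in\cW$.
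\item If $i\ge2$, then $i\,\bx\in\cW$ if and only if $\bx\, i\in\cW$.
\end{enumerate}
\end{definition}

The following lemma is an elementary case of He's results on partial conjugation \cite{He}.

\begin{lemma}\label{lem:reduction}
A closed set that contains all terminal words contains all words.
\end{lemma}

\begin{proof}
We use induction on the length. If all shorter words are in $\cW$, then membership in $\cW$ is unaffected by commutations, braid moves, and rotations of a letter $i\ge2$.

Consider a word $\bc_a\bu$ in which all letters of $\bu$ are at least $a$. Every word has this form with $a=1$. If $\bu$ is not reduced, then commutations and braid moves produce two equal adjacent letters, and (C1) applies. If $\bu$ does not contain $a$, then the word is terminal.

Otherwise, commutations and braid moves change $\bu$ into $\bu'\,a\,\bu''$, where the letters of $\bu'$ and $\bu''$ are at least $a+1$. Indeed, the minimal coset representatives of $\langle s_{a+1},\ldots,s_{n-1}\rangle$ in $\langle s_a,\ldots,s_{n-1}\rangle$ are the identity and the elements $s_as_{a+1}\cdots s_j$. Commute $\bu'$ to the front and rotate it to the end. We obtain $\bc_{a+1}\bu''\bu'$, which has the same form with $a$ increased by one. Since $a\le n$, the process stops.
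\end{proof}

Let $H'_n\subseteq H_n$ be the subalgebra generated by $K_2,\ldots,K_{n-1}$. A \emph{partial trace} is a linear map $\tau$ on $H_n$ such that $\tau(xh)=\tau(hx)$ for all $x\in H'_n$ and $h\in H_n$.

\begin{cor}\label{cor:dimension}
The dimension of $H_n/[H'_n,H_n]$ is at most the number of pairs $(a,\beta)$ with $1\le a\le n$ and $\beta\vdash n-a$.
\end{cor}

\begin{proof}
By \eqref{eq:relations} and Lemma \ref{lem:reduction}, the terminal words span the quotient. The generators $K_{a+1},\ldots,K_{n-1}$ lie in $H'_n$ and commute with $K_{\bc_a}$. Hence the class of $K_{\bc_a}K_\bu$ depends only on the class of $K_\bu$ in $H_{n-a}/[H_{n-a},H_{n-a}]$. The dimension of this space is the number of partitions of $n-a$.
\end{proof}

\section{Deligne--Lusztig varieties}\label{sec:DL}

\subsection{Complexes attached to words}

Let $V=\overline{\FF}_2^{\,n}$, let $\cB$ be its flag variety, and let $\Fr$ be the Frobenius map of $\FF_Q$. A subspace is \emph{rational} if $\Fr$ fixes it. We work in equivariant derived categories of \'etale $\Zp$-sheaves.

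For $\bw=(i_1,\ldots,i_m)$, let $Z(\bw)$ be the variety of sequences of flags $(F^0,\ldots,F^m)$ such that $F^{j-1}$ and $F^j$ agree except possibly in dimension $i_j$. Let $E(\bw)$ be the direct image of $\Zp$ under $(F^0,F^m):Z(\bw)\to\cB\times\cB$. The relations \eqref{eq:relations} lift to $\GL_n$-equivariant isomorphisms:
\begin{equation}\label{eq:lifted}
\begin{aligned}
E(\bx\, ii\,\by)&\cong E(\bx\, i\,\by)\oplus E(\bx\, i\,\by)[-2],\\
E(\bx\, ij\,\by)&\cong E(\bx\, ji\,\by) &&\text{if } |i-j|>1,\\
E(\bx\, iji\,\by)\oplus E(\bx\, j\,\by)[-2]&\cong E(\bx\, jij\,\by)\oplus E(\bx\, i\,\by)[-2] &&\text{if } |i-j|=1.
\end{aligned}
\end{equation}
The first is the projective bundle formula. For the third, $Z(iji)$ and $Z(jij)$ are blow-ups of the same smooth variety along the centers $Z(i)$ and $Z(j)$, which have codimension two. Both formulas hold with integral coefficients.

For $m=\sum_i m_iq^i\in\NN[q]$, write $m\cdot E=\bigoplus_iE[-2i]^{\oplus m_i}$. We quote the following from the theory of parity sheaves.

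\begin{thm}[{\cite{JMW}, \cite[Part III]{RW}}]\label{thm:parity}
There is a number $L$, depending only on $n$, with the following property. For every prime $p>L$ there are equivariant complexes $E_w$ on $\cB\times\cB$ such that, in the notation of \eqref{eq:BS},
\[ E(\bw)\cong E_w\oplus\bigoplus_{v<w}m_{v,w}\cdot E_v . \]
Moreover, $E_{w_\alpha}$ is the constant sheaf on the variety of pairs of flags with the same partial flag of type $\alpha$.
\end{thm}

The bound $L$ is needed only because the finitely many idempotents that give these decompositions in characteristic zero have denominators. From now on we assume $p>\max(L,2)$.

For an equivariant complex $E$ on $\cB\times\cB$, let $A(E)$ be its pullback along $F\mapsto(F,\Fr F)$, pushed forward along $F\mapsto F_1$. This is a $G_n$-equivariant complex on $\PP(V)$. By proper base change, $A(\bw):=A(E(\bw))$ is the direct image of $\Zp$ under
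\[ X(\bw)=\{F^\bullet\in Z(\bw)\mid F^m=\Fr F^0\}\longrightarrow\PP(V),\qquad F^\bullet\mapsto F^0_1 . \]

\begin{lemma}\label{lem:rotation}
If $i\ge2$, then $A(i\,\bx)\cong A(\bx\, i)$.
\end{lemma}

\begin{proof}
Consider the equivariant map $X(i\,\bx)\to X(\bx\, i)$ that sends $(F^0,\ldots,F^m)$ to $(F^1,\ldots,F^m,\Fr F^1)$. Any $m$ successive maps of this kind compose to the Frobenius map, so each of them is a universal homeomorphism. Since $i\ge2$ we have $F^1_1=F^0_1$, so the map commutes with the projections to $\PP(V)$.
\end{proof}

\subsection{Standard complexes}

Let $A$ be a $G_a$-equivariant complex on $\PP^{a-1}$, and let $N$ be a complex of $\Zp G_{n-a}$-modules. Define a $G_n$-equivariant complex on $\PP(V)$ by
\[ A\star N=\bigoplus_W A_W\otimes N_{V/W}. \]
Here $W$ runs over the rational subspaces of dimension $a$, the complex $A_W$ is the copy of $A$ on $\PP(W)$, and $N_{V/W}$ is the copy of $N$ for the space $V/W$. More formally, we inflate $A\boxtimes N$ to the stabilizer of one $W$, induce to $\bigsqcup_W\PP(W)$, and push forward.

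For a composition $\beta$ of $n-a$, put $S_{a,\beta}=(\Zp)_{\PP^{a-1}}\star M^\beta$. Writing $(\beta',\beta)$ for concatenation, we have
\begin{equation}\label{eq:star}
S_{a',\beta'}\star M^\beta\cong S_{a',(\beta',\beta)},\qquad R\Gamma(\PP(V),S_{a,\beta})\cong[a]\cdot M^{(a,\beta)} .
\end{equation}

\begin{definition}
A complex is \emph{standard} if it is a finite direct sum of complexes $S_{a,\beta}[-2i]$ with $i\ge0$. A complex $A$ is \emph{stably standard} if $A\oplus B\cong B'$ for some standard $B$ and $B'$.
\end{definition}

If two of $A$, $A'$ and $A\oplus A'$ are stably standard, then so is the third.

The description of $X(\bc_n)$ as an iterated blow-up is well known, see for instance \cite{Ito}. We recall it in the form that we need.

\begin{lemma}\label{lem:coxeter}
We have
\[ A(\bc_n)\cong S_{n,\emptyset}\oplus\bigoplus_{k=1}^{n-2}q[n-k-1]\cdot\big(A(\bc_k)\star M^{(n-k)}\big). \]
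\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $X_k$ be the variety of partial flags $F_1\subset\cdots\subset F_k$ with $\Fr F_j\subset F_{j+1}$ for $j<k$. Then $X_1=\PP(V)$ and $X_{n-1}=X(\bc_n)$. On $X_k$ there is a map of vector bundles
\[ \sigma:\Fr F_k/\Fr F_{k-1}\longrightarrow V/F_k , \]
and $X_{k+1}$ parametrizes the lines in $V/F_k$ that contain the image of $\sigma$. The zero locus $D_k$ of $\sigma$ consists of the flags with $F_k$ rational. It is the disjoint union of the copies of $X(\bc_k)$ attached to the rational subspaces of dimension $k$.

The variety of pairs $(F,F')$ of such partial flags with $F'_j\subset F_{j+1}$ for $j<k$ is a tower of projective bundles over the first factor. In it, the locus $F'_k=F_k$ is the transverse zero locus of $F'_k/F'_{k-1}\to V/F_k$. By homogeneity, both varieties are smooth over the second factor. Since $\Fr$ has zero differential, both are transverse to its graph. So $X_k$ is smooth, and $\sigma$ vanishes transversely along $D_k$, which has codimension $n-k$.

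Therefore $X_{k+1}$ is the blow-up of $X_k$ along $D_k$. The blow-up formula adds the constant sheaf of $D_k$, shifted by $[-2i]$ for $1\le i\le n-k-1$. Pushing forward to $\PP(V)$ gives the statement.
\end{proof}

\begin{prop}\label{prop:stably}
All complexes $A(\bw)$ and $A(E_w)$ are stably standard.
\end{prop}

\begin{proof}
For words we use induction on $n$. By \eqref{eq:lifted} and Lemma \ref{lem:rotation}, the words $\bw$ with $A(\bw)$ stably standard form a closed set. By Lemma \ref{lem:reduction}, it is enough to consider a terminal word $\bc_a\bu$. If $a=n$, we apply Lemma \ref{lem:coxeter} and \eqref{eq:star}.

If $a<n$, then the letter $a$ does not occur, so $F^0_a$ is rational on $X(\bc_a\bu)$. Let $\bu'$ be $\bu$ with $a$ subtracted from every letter. The variety is a disjoint union, over the rational subspaces of dimension $a$, of copies of $X(\bc_a)\times X(\bu')$. Hence
\[ A(\bc_a\bu)\cong A(\bc_a)\star R\Gamma(X(\bu'),\Zp). \]
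By induction and \eqref{eq:star}, the second factor becomes a sum of shifted modules $M^\beta$ after adding another such sum. The first factor is stably standard by induction. Since $\star$ is additive in each factor, \eqref{eq:star} shows that the product is stably standard.

The statement for $A(E_w)$ follows from Theorem \ref{thm:parity} by induction on the Bruhat order.
\end{proof}

\subsection{Extracting the lattices}

Fix a rational decomposition $V=W\oplus W'$ with $\dim W=a$. Let $\iota:\Omega\to\PP(V)$ be the inclusion of the complement in $\PP(W)$ of all smaller rational subspaces, and choose a point $x\in\Omega$. The subgroup $G_{n-a}\subseteq G_n$ that acts on $W'$ and fixes $W$ pointwise acts trivially on $\Omega$. So
\[ \Phi^i_a(A)=\operatorname{image}\big(\mathcal H^{2i}(\iota^!A)_x\longrightarrow\mathcal H^{2i}(\iota^*A)_x\big) \]
is an additive functor with values in $\Zp G_{n-a}$-modules.

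\begin{lemma}\label{lem:phi}
The module $\Phi^i_a(S_{b,\beta}[-2j])$ is $M^\beta$ if $(b,j)=(a,i)$, and is zero otherwise. Hence $\Phi^i_a(A)$ is a Young lattice for every stably standard $A$.
\end{lemma}

\begin{proof}
Consider the constant sheaf on $\PP(W_1)$, where $W_1$ is rational. If $W_1\not\supseteq W$, then $\PP(W_1)$ misses $\Omega$. If $W_1\supsetneq W$, then $\iota^!$ and $\iota^*$ of this sheaf are concentrated in different degrees, so the image is zero. If $W_1=W$, then the map is an isomorphism. This proves the first claim. The second follows by applying $\Phi^i_a$ to $A\oplus B\cong B'$.
\end{proof}

\section{Partial traces}\label{sec:partial}

\begin{prop}\label{prop:g}
There are partial traces $g_a:H_n\to\Lambda^{n-a}\otimes\QQ(q)$, for $1\le a\le n$, with the following properties.
\begin{enumerate}[(a)]
\item For every composition $\alpha=(b,\beta)$ we have $g_a(K_{w_\alpha})=\delta_{ab}\,[b-1]!\,[\beta]!\,h_\beta$.
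\item Every partial trace is determined by its values on the elements $K_{w_\alpha}$.
\item We have $g_a(K_w)=\sum_{i\ge0}q^ig^i_a(K_w)$, where for every $Q$ and every prime $p>\max(L,2)$, the coefficient $g^i_a(K_w)$ is the characteristic of a Young lattice.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $Q$ and $p$, and put $g_a(K_\bw)=\sum_iq^i\ch\Phi^i_a(A(\bw))$. By \eqref{eq:lifted}, this extends to a linear map on $H_n$. By Lemma \ref{lem:rotation}, it is a partial trace. Comparing \eqref{eq:BS} with Theorem \ref{thm:parity} gives
\[ g_a(K_w)=\sum_iq^i\ch\Phi^i_a(A(E_w)). \]

The pullback of $E_{w_\alpha}$ to $\cB$ is the constant sheaf on the variety of flags whose partial flag of type $\alpha$ is rational. The projective bundle formula gives $A(E_{w_\alpha})\cong[b-1]!\,[\beta]!\cdot S_{b,\beta}$. Now (a) follows from Lemma \ref{lem:phi}.

By (a), the elements $K_{w_{(b,\beta)}}$ with $\beta$ a partition are linearly independent in $H_n/[H'_n,H_n]$. By Corollary \ref{cor:dimension} they form a basis, which proves (b). In particular, $g_a$ does not depend on $Q$ or $p$. Then (c) follows from Proposition \ref{prop:stably} and Lemma \ref{lem:phi}.
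\end{proof}

\begin{cor}\label{cor:split}
We have
\begin{equation}\label{eq:split}
\ch(h)=\sum_{a=1}^n[a]\,h_a\,g_a(h),\qquad\text{and hence}\qquad \phi^\lambda_q(h)=\sum_{a}[a]\,\langle m_{\lambda\setminus a},g_a(h)\rangle ,
\end{equation}
where the last sum is over the distinct parts of $\lambda$. Moreover, $g_a(K_w)$ is unchanged by substituting $q^{-1}$ for $q$ and multiplying by $q^{\ell(w)-a+1}$.
\end{cor}

\begin{proof}
Both sides of the first identity are partial traces. They agree on the $K_{w_\alpha}$ by (H1) and Proposition \ref{prop:g}(a). Similarly, $h\mapsto q^{1-a}\,\overline{g_a(\bar h)}$ is a partial trace that agrees with $g_a$ on the $K_{w_\alpha}$.
\end{proof}

In particular, we recover Haiman's theorem that each $\ch^i(K_w)$ is Schur positive.

\begin{example}
Lemma \ref{lem:coxeter} gives the known recursion
\begin{equation}\label{eq:cox}
\ch(K_{\bc_n})=[n]h_n+\sum_{k=1}^{n-2}q[n-k-1]\,h_{n-k}\ch(K_{\bc_k}).
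\end{equation}
For $w=3412$ we have $K_w=K_2K_1K_3K_2$, which is congruent to $[2]K_1K_2K_3$ modulo $[H'_4,H_4]$. Therefore
\[ g_4(K_w)=[2],\qquad g_3(K_w)=0,\qquad g_2(K_w)=q[2]\,h_2,\qquad g_1(K_w)=q[2]^2h_3 , \]
and $\ch(K_w)=[2][4]\,h_4+q[2]^2h_{22}+q[2]^2h_{31}$.
\end{example}

The next lemma says that each additional row costs at least one power of $q$.

\begin{lemma}\label{lem:rows}
We have $\ch^i(K_w)\in\Lambda_{\le i+c(w)}$ and $g^i_a(K_w)\in\Lambda_{\le i+c(w)-1}$. If the blocks of $w$ have sizes $\alpha_1,\alpha_2,\ldots$, then $\ch^0(K_w)=h_\alpha$.
\end{lemma}

\begin{proof}
Let $\cW$ be the set of words with $\ch^i(K_\bw)\in\Lambda_{\le i+c(\bw)}$ for all $i$. This set is closed. Only (C3) needs a comment: the two shorter words in \eqref{eq:relations} may have $c$ larger by one, but they come with a factor $q$. By (H1), \eqref{eq:cox} and induction on $n$, the set $\cW$ contains the terminal words. So it contains all words. The first claim now follows from \eqref{eq:BS} and (S2), and the second from \eqref{eq:split}, (S2) and (S3).

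If $c(w)=1$, then $\ch^0(K_w)$ is a multiple of $h_n$. The multiple is the constant term of $\chi^{(n)}_q(K_w)=\sum_vP_{v,w}(q)q^{\ell(v)}$, which is $1$. The general case follows from (H1).
\end{proof}

We now relate the $g_a$ to smaller symmetric groups. Geometrically, the left side of the next identity is a costalk of $A(E_w)$. Related identities appear in \cite{AN2} and \cite[Section 11]{McN}.

\begin{prop}\label{prop:costalk}
For $w\in S_n$ and $1\le a<n$, there are $r_v\in\NN[q,q^{-1}]$ such that
\begin{equation}\label{eq:costalk}
\sum_{j=0}^{n-a}q^j\,h_j\,g_{a+j}(K_w)=\sum_{v\in S_{n-a}}r_v\,\ch(K_v).
\end{equation}
\end{prop}

\begin{proof}
Use the notation of Theorem \ref{thm:GH}, and let $D_1=\{d\in D\mid d(1)=1\}$. On $H_a$ the map $g_a$ takes scalar values. We claim that
\begin{equation}\label{eq:stalk}
\sum_{j=0}^{n-a}h_j\,g_{a+j}(h)=\sum_{d\in D_1}(g_a\otimes\ch)(h_{dd}).
\end{equation}

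Let $x\in H'_n$. Then $x_{d'd}=0$ if exactly one of $d,d'$ is in $D_1$, and $x_{d'd}\in H'_a\otimes H_{n-a}$ if both are. Since $(xh)_{dd}=\sum_{d'}x_{dd'}h_{d'd}$, the right side of \eqref{eq:stalk} is a partial trace. By Proposition \ref{prop:g}(b), it is enough to take $h=K_{w_\alpha}$ with $\alpha=(b,\beta)$.

Write $d=yd_0$, where $y\in S_\alpha$, the element $d_0$ is minimal in $S_\alpha d(S_a\times S_{n-a})$, and the lengths add. Let $\gamma_i$ be the number of the values $d(1),\ldots,d(a)$ that lie in the $i$th block of $\alpha$. Then
\[ h_{dd}=q^{\ell(y)}K_{w_\gamma}\otimes K_{w_{\alpha-\gamma}} . \]
For $d\in D_1$ we have $\gamma_1\ge1$, so $g_a(K_{w_\gamma})=0$ unless $\gamma=(a,0,\ldots,0)$. In that case $a\le b$ and $y=d$. The sum of $q^{\ell(d)}$ over these $d$ is $[b-1]!/([a-1]!\,[b-a]!)$. So for $a\le b$ the right side of \eqref{eq:stalk} is
\[ \frac{[b-1]!}{[a-1]!\,[b-a]!}\cdot[a-1]!\cdot[b-a]!\,[\beta]!\,h_{b-a}h_\beta=h_{b-a}\,g_b(K_{w_\alpha}), \]
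which is the left side. For $a>b$ both sides vanish. This proves the claim.

By Theorem \ref{thm:GH} and Proposition \ref{prop:g}(c), the right side of \eqref{eq:stalk} at $h=K_w$ is an $\NN[q]$-linear combination of the $\ch(K_v)$. Substitute $q^{-1}$ for $q$ and multiply by $q^{\ell(w)-a+1}$. By Corollary \ref{cor:split} and (H2), the result is \eqref{eq:costalk}.
\end{proof}

\section{The Brauer construction}\label{sec:brauer}

The following lemma is an application of the Brauer construction for $p$-permutation modules \cite{Bro}.

\begin{lemma}\label{lem:brauer}
Suppose that $Q$ has order $e\ge2$ modulo $p$. If $Y$ is a Young lattice for $G_n$, then
\[ \langle s_\kappa^{(e)}s_\nu,\ch Y\rangle\ge0\qquad\text{whenever } e|\kappa|+|\nu|=n . \]
\end{lemma}

\begin{proof}
Let $j=|\kappa|$. The case $j=0$ is Schur positivity, so assume $j\ge1$. Choose $\zeta\in\FF_{Q^e}$ of order $p$, so that $\FF_Q(\zeta)=\FF_{Q^e}$. Write $\FF_Q^n=\FF_{Q^e}^{\,j}\oplus\FF_Q^{\,n-ej}$, and let $u\in G_n$ act by $\zeta$ on the first summand and trivially on the second. Its centralizer is $C=\GL_j(\FF_{Q^e})\times G_{n-ej}$.

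Let $\Delta:\Lambda^n\to\Lambda^j\otimes\Lambda^{n-ej}$ be the adjoint of $f\otimes g\mapsto f^{(e)}g$. Then $\Delta h_\alpha=\sum h_\beta\otimes h_\gamma$, summed over the weak compositions $\beta$ of $j$ and $\gamma$ of $n-ej$ with $e\beta+\gamma=\alpha$. A flag is fixed by $u$ exactly when it is the direct sum of an $\FF_{Q^e}$-flag in the first summand and a flag in the second. So the permutation character of $C$ on the $u$-fixed flags of type $\alpha$ is $\chi_{\Delta h_\alpha}$. If $t\in C$ is unipotent, then $u$ and $t$ have coprime orders, and both are powers of $ut$. By linearity,
\begin{equation}\label{eq:fixed}
\chi_f(ut)=\chi_{\Delta f}(t)\qquad\text{for all } f\in\Lambda^n \text{ and unipotent } t\in C .
\end{equation}

For a $\Zp G_n$-lattice $N$, put $\bar N=N/pN$ and
\[ \Br(N)=\bar N^u/(1+u+\cdots+u^{p-1})\bar N . \]
This is an additive functor to $\FF_pC$-modules, and $\Br(\Zp\Xi)=\FF_p\Xi^u$ for a finite $G_n$-set $\Xi$. Let $Y$ be a summand of $\Zp\Xi$, where $\Xi$ is a disjoint union of sets of flags. Then $\Br(Y)$ is a summand of $\FF_p\Xi^u$. The map $\End_C(\Zp\Xi^u)\to\End_C(\FF_p\Xi^u)$ is surjective, and idempotents lift along it. Hence $\Br(Y)=Y'/pY'$ for a summand $Y'$ of $\Zp\Xi^u$. The character of $Y'$ is $\chi_{f'}$, where $f'$ is a nonnegative combination of the $s_\kappa\otimes s_\nu$.

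We claim that the trace of $ut$ on $Y$ equals the trace of $t$ on $Y'$. Extend scalars to an unramified extension $\mathcal O$ of $\Zp$ that contains the eigenvalues of $t$. Each eigenspace of $t$ in $Y$ is a summand of a permutation $\mathcal O\langle u\rangle$-module, so it is a direct sum of trivial and free modules. The trace of $u$ on it is the number of trivial summands. This number is the dimension of its image under $\Br$, which is the rank of the corresponding eigenspace in $Y'$. The claim follows.

By \eqref{eq:fixed}, the functions $\chi_{f'}$ and $\chi_{\Delta\ch Y}$ agree on the unipotent elements of $C$. Therefore $\Delta\ch Y=f'$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:frobenius}
For all $e\ge1$, all $w,a,i$ and all partitions $\kappa,\nu$, we have $\langle s_\kappa^{(e)}s_\nu,\,g^i_a(K_w)\rangle\ge0$.
\end{cor}

\begin{proof}For $e=1$ this follows from Schur positivity. For $e\ge2$, choose $f$ with $ef>\max(L,6)$. By Zsigmondy's theorem \cite{Zsi}, there is a prime $p$ modulo which $2$ has order $ef$. Then $p>ef$, and $Q=2^f$ has order $e$ modulo $p$. Apply Proposition \ref{prop:g}(c) and Lemma \ref{lem:brauer}.
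\end{proof}

\section{Positivity of monomial characters}\label{sec:pos}

\subsection{Three rows}

\begin{thm}\label{thm:three}
If $\ch^i(K_w)\in\Lambda_{\le3}$, then $\ch^i(K_w)$ is a nonnegative combination of the $h_\lambda$.
\end{thm}

\begin{proof}
By \eqref{eq:split}, $\ch^i(K_w)$ is the sum of the Schur positive functions $h_a\,g^{i-j}_a(K_w)$ with $0\le j<a$. Let $g=g^{i-j}_a(K_w)$ be one of the factors. By (S2) and (S3), $g\in\Lambda_{\le2}$. So $g$ is a linear combination of the $h_bh_c$ with $b\ge c\ge0$, with coefficients $\langle m_{(b,c)},g\rangle$. In two variables we have
\[ m_{(c,c)}=s_{(c,c)},\qquad m_{(b,c)}=s_{(1)}^{(b-c)}\,s_{(c,c)}\quad\text{for } b>c . \]
By (S1) and Corollary \ref{cor:frobenius}, all these coefficients are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $w$ avoids $1234$, then $\mu(w)$ has at most three parts, and so does every partition that dominates it. By (H3), Theorem \ref{thm:three} applies in every degree.
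\end{proof}

\subsection{Low degrees}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
First let $i\le2$. If $c(w)=1$, we combine Lemma \ref{lem:rows} with Theorem \ref{thm:three}. In general, $\ch(K_w)$ is the product of the corresponding functions for the blocks of $w$, and the claim follows.

For the second range we use induction on $n$. Put $c=c(w)$ and $N=\ell(\lambda)-c+\lambda_{\min}-2$. By \eqref{eq:split}, it is enough to prove that
\[ \langle m_\nu,g^i_a(K_w)\rangle\ge0\qquad\text{for } i\le N , \]
where $a$ is a part of $\lambda$ and $\nu=\lambda\setminus a$. If $\nu$ is empty, this is Proposition \ref{prop:g}(c). Otherwise, take the coefficient of $q^i$ in \eqref{eq:costalk} and pair it with $m_\nu$. Writing $r_v=\sum_dr_{v,d}\,q^d$, we get
\begin{equation}\label{eq:compare}
\langle m_\nu,g^i_a(K_w)\rangle+\sum_{j}\langle m_{\nu\setminus j},g^{i-j}_{a+j}(K_w)\rangle=\sum_{v,d}r_{v,d}\,\langle m_\nu,\ch^{i-d}(K_v)\rangle ,
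\end{equation}
where $j$ runs over the distinct parts of $\nu$.

The sum over $j$ vanishes. Indeed, $j\ge\lambda_{\min}$, so $i-j+c-1\le\ell(\nu)-2$. By Lemma \ref{lem:rows}, $g^{i-j}_{a+j}(K_w)$ lies in $\Lambda_{\le\ell(\nu)-2}$, while $\nu\setminus j$ has $\ell(\nu)-1$ parts.

Now suppose that $r_{v,d}>0$. By Lemma \ref{lem:rows}, the coefficient of $q^d$ on the left side of \eqref{eq:costalk} lies in $\Lambda_{\le d+c-1}$. On the right side, this coefficient is a sum of Schur positive functions. One of them is $r_{v,d}\ch^0(K_v)=r_{v,d}h_\alpha$, where $\alpha$ has $c(v)$ parts. By (S2), we get $c(v)\le d+c-1$. Therefore
\[ i-d\le N-c(v)+c-1\le\ell(\nu)-c(v)+\nu_{\min}-2 . \]
By the induction hypothesis for $v\in S_{n-a}$, every term on the right side of \eqref{eq:compare} is nonnegative.
\end{proof}

By (H2), the same number of coefficients is nonnegative at the top end. By (H1), $\phi^\lambda_q(K_w)=0$ when $c(w)>\ell(\lambda)$. So the coefficients of $q^0,\ldots,q^{\lambda_{\min}-2}$ are nonnegative for every $w$.

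\subsection{Shapes near the Robinson--Schensted shape}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $e_i^{(k)}=m_{(k^i)}$, equation \eqref{eq:split} and Corollary \ref{cor:frobenius} give
\[ \langle e_i^{(k)},\ch(K_v)\rangle=[k]\,\langle e_{i-1}^{(k)},g_k(K_v)\rangle\in\NN[q]\qquad\text{for all } v\in S_{ik}. \]
Let $\Pi$ be the product of the $e_i^{(k_i)}$ over all $i$ with $k_i>0$. By Theorem \ref{thm:GH}, we have $\langle\Pi,\ch(K_w)\rangle\in\NN[q]$. We show that this polynomial equals $\phi^\lambda_q(K_w)$.

For a partition $\nu$, the coefficient of $m_\nu$ in $\Pi$ counts the families of sets $I_i$ with $|I_i|=i$ and $\nu=\sum_ik_i\mathbf 1_{I_i}$. Here $i$ runs over the indices with $k_i>0$. For such a family,
\begin{equation}\label{eq:deficit}
\sum_{r\le j}(\lambda_r-\nu_r)=\sum_ik_i\big(\min(i,j)-|I_i\cap\{1,\ldots,j\}|\big),
\end{equation}
and every term on the right is nonnegative. So $\nu=\lambda$ forces $I_i=\{1,\ldots,i\}$, and the coefficient of $m_\lambda$ is $1$.

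Suppose that $\nu\ne\lambda$. If the sets were nested, then $\nu$ would be a rearrangement of $\lambda$. Hence $I_i\not\subseteq I_{i'}$ for some $i<i'$. Choose $j$ as in the hypothesis. The inclusions $I_i\subseteq\{1,\ldots,j\}\subseteq I_{i'}$ cannot both hold, so \eqref{eq:deficit} is at least $\min(k_i,k_{i'})>d_j$. Thus $\nu$ does not dominate $\mu(w)$, and $\phi^\nu_q(K_w)=0$ by (H3).
\end{proof}

\begin{example}
Let $w\in S_{20}$ be any permutation with $\mu(w)=(8,6,4,2)$, and let $\lambda=(9,5,5,1)$. Then $(d_1,d_2,d_3,d_4)=(1,0,1,0)$, so $\phi^\lambda_q(K_w)\in\NN[q]$.
\end{example}

\begin{remark}\label{rem:limit}
The proof of Theorem \ref{thm:three} removes one row by the splitting and handles the other two with Young lattices. Young lattices alone cannot handle three rows. The relation $K_1K_2K_1-K_{s_1s_2s_1}=qK_1$, specialized at $q=Q$, shows that $Q$ times the identity of $M^{(2,1)}$ factors through $M^{(1,1,1)}\oplus M^{(3)}$. Since $Q$ is a unit in $\Zp$, the function
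\[ h_{111}-h_{21}+h_3 \]
is the characteristic of a Young lattice for every $Q$ and $p$. Going beyond $1234$-avoiding permutations therefore requires a further property of the functions $g_a(K_w)$. By \eqref{eq:split}, their $h$-positivity would give the positivity in Conjecture \ref{conj:haiman} for all $w$.
\end{remark}

\end{document}
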